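\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Tab}{\operatorname{Tab}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\bw}{\boldsymbol{w}}
\title{Box-ball systems and a single bumping step:\\
a short proof of Fukuda's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fukuda proved that the box-ball system, with any number of colors and
arbitrary box capacities, conserves the $P$-symbol of the
Robinson-Schensted-Knuth correspondence, and that its $Q$-symbol evolves by an
autonomous carrier rule. We derive the whole theorem from one local fact: a
carrier sends a bumping step to a bumping step. Knuth equivalence is not used.
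The only theorem quoted is the classical symmetry of the correspondence.
\end{abstract}

\section{Introduction}

The box-ball system (BBS) of Takahashi and Satsuma \cite{TS}, \cite{T} is a
cellular automaton with soliton solutions. It is tied to discrete integrable
equations \cite{TM} and to crystals of quantum affine algebras \cite{FOY},
\cite{HHIKTT}. Fukuda \cite{Fu} encoded its states by pairs of tableaux
$(P,Q)$ through the Robinson-Schensted-Knuth (RSK) correspondence. She showed
that $P$ is constant in time, and that $Q$ is updated by running a carrier
along its rows. We give a short proof, which consists of two observations.
\begin{itemize}
\item One time step is a run of a carrier along the list of the positions of
the balls. This is Fukuda's box-label algorithm.
\item Such a run commutes with every single step of the bumping procedure.
\end{itemize}
Thus the old and the new lists of positions are bumped in lockstep. Comparing
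the shapes along the way gives the statement about $P$, and comparing the
entries at the end gives the statements about $Q$.

Section 2 fixes the notation for bumping, and Section 3 describes the system
and states the theorem. The complete proof is in Section 4. Section 5 follows
it through an example.

The closest earlier proof is the original one. It obtains the conservation of
$P$ from a second carrier, which moves along the boxes and is matched with the
dynamics by an analysis of non-intersecting chains. It then uses Knuth's
theorem on equivalent words, a lemma on deleting the largest letters, two
further lemmas for $Q$, and a reduction to distinct colors and capacity one.
The argument for $P$ is presented again in \cite[Section 2.3]{KT}, where the
conservation law is extended to other automata by birational transformations.
From \cite{Fu} we keep the box-label algorithm, which we rederive, and the
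passage to the dual bi-word. Everything else just listed is replaced by
Lemma \ref{lem:step} below.

Local commutation arguments have a long history. Lemma \ref{lem:step} is a
relative of Schensted's lemma that row and column insertion commute \cite{S}
(see \cite{AR} for a direct proof), and of the Yang-Baxter equation behind the
crystal approach \cite{FOY}, \cite{HHIKTT}. Its statement could also be
extracted from Knuth's theory \cite{K}. In a similar spirit, Cofie et al.\
\cite{CFGSZ} follow a dual Knuth move through one time step of the system with
distinct colors. Our contribution is the direct proof of the lemma, and the
observation that it yields all parts of the theorem at once.

\section{Preliminaries}

Our conventions are those of \cite{F}. Letters are integers, and a {\em row}
is a weakly increasing word, possibly empty. An inequality between words is
meant to hold between all their letters.

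\subsection{Tableau word}\label{ss:stage}

The {\em word} of a tableau $T$ with rows $R_1,\ldots,R_m$, numbered from the
top, is $\W(T)=R_m\cdots R_1$. When a letter $x$ enters a row $R$, one of two
things happens.
\begin{itemize}
\item[(A)] If $Rx$ is a row, then $x$ is {\em appended}, and a new cell is
created.
\item[(B)] Otherwise $R=uyv$ with $u\le x<y\le v$, and $x$ {\em bumps} the
letter $y$, leaving the row $S=uxv$. We write $Rx\to yS$ and call this a
{\em bumping step}.
\end{itemize}
The {\em bumping procedure} builds a tableau $\Tab(b)$ from a word $b$,
starting with empty rows. The letters of $b$ enter the first row in turn. A
bumped letter enters the next row down, and so on until some letter is
appended.

We record each {\em stage} of this procedure as a word cut into pieces,
\begin{equation}\label{eq:stage}
R_m\cdots R_{i+1}\;R_i\;x\;R_{i-1}\cdots R_1\;w .
\end{equation}
Here the $R_j$ are the current rows (as many empty ones as needed are
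included), $x$ is about to enter $R_i$, and $w$ is the unread part of $b$. A
step (B) replaces the factor $R_ix$ by $yS$. A step (A) changes only the cuts.
The first word is $b$, and the last is $\W(\Tab(b))$.

\subsection{Bi-word and RSK correspondence}

A {\em bi-word} is an array
$\bw=\left(\begin{smallmatrix}i_1&\cdots&i_N\\ j_1&\cdots&j_N\end{smallmatrix}\right)$
in which $i_1\le\cdots\le i_N$, and $j_k\le j_{k+1}$ whenever $i_k=i_{k+1}$.
Its {\em $P$-symbol} is $\Tab(j_1\cdots j_N)$. Its {\em $Q$-symbol} has the
entry $i_k$ in the $k$-th cell created by this bumping procedure. The
{\em dual} bi-word $\bw^\ast$ is obtained by turning each column upside down
and sorting the columns again. We quote the following classical result
(\cite{K}; see \cite[Section 4.1]{F}).

\begin{proposition}[Symmetry]\label{prop:sym}
If $\bw$ has the symbols $(P,Q)$, then $\bw^\ast$ has the symbols $(Q,P)$.
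\end{proposition}

\section{Box-ball system}

\subsection{Original algorithm}

For each $j\in\mathbf{Z}$ there is a box with label $j$ and finite capacity
$\delta_j\ge1$. A {\em state} is a placement of $N$ balls in the boxes,
respecting the capacities. The balls have colors in $\{1,\ldots,n\}$, and
colors may be repeated. In one time step every ball moves once, to the nearest
box strictly to its right that is not full at that moment. The balls take
their turns in increasing order of color, and from left to right within one
color.

\begin{remark}
This is the {\em generalized BBS} of \cite[Section 5]{Fu}, which contains the
standard and the advanced BBS of that paper. There each box is written out
with its vacancies first and its balls in increasing order, and a ball jumps
to the next vacancy on its right. The rule is the same: when a ball's turn
comes, the later places in its own box still hold unmoved balls.
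\end{remark}

\subsection{Carrier algorithm}

A {\em carrier} is a multiset of integers which is unbounded above and has
finite multiplicities. To {\em load} a letter $x$, remove from the carrier one
copy of its least letter $x'$ greater than $x$, and put $x$ in. We say that
$x$ {\em unloads} $x'$. To {\em run} the carrier along a word is to load its
letters from left to right. The unloaded letters form the {\em output}, a word
of the same length.

\subsection{Bi-word formulation}

The bi-word $\bw$ of a state has one column $\binom{j}{c}$ for each ball,
where $j$ is the label of its box and $c$ is its color. The symbols $(P,Q)$ of
the state are those of $\bw$. So $P$ is filled with colors and $Q$ with
box-labels. Let $C(Q)$ be the carrier in which each $j\in\mathbf{Z}$ has
multiplicity
\[
\delta_j-(\mbox{the number of entries of $Q$ equal to $j$}).
\]
It lists the vacancies of the state.

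\begin{theorem}[Fukuda {\cite[Theorems 3.1 and 5.1]{Fu}}]\label{thm:main}
Let $(P,Q)$ and $(P',Q')$ be the symbols of the generalized BBS at times $t$
and $t+1$. Then:
\begin{enumerate}
\item $P'=P$.
\item $Q'$ is determined by $Q$ and the capacities, regardless of $P$.
\item $\W(Q')$ is the output of the carrier $C(Q)$ run along $\W(Q)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Fu} the carrier is also truncated to a finite interval, which does
not affect the output. Indeed, if the occupied labels range from $j_0$ to
$j_1$, then no letter $\le j_0$ is ever unloaded, and among the letters
$>j_1$ only the $N$ least can be. The interval used there retains all the
letters that can be unloaded.
\end{remark}

\section{Proof of the main results}

\subsection{The carrier and one step of bumping}

The first lemma is the one-row case of the familiar row bumping lemma.

\begin{lemma}\label{lem:row}
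The output of a carrier run along a row is a row.
\end{lemma}

\begin{proof}
Let $x\le y$ be loaded consecutively, and let them unload $x'$ and $y'$. Since
$y'>y\ge x$, the letter $y'$ was already on board, and was a candidate, when
$x$ was loaded. Hence $x'\le y'$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $Rx\to yS$ be a bumping step. Starting each time from the same carrier
$C$, let $R'x'$ be the output along $Rx$, and let $y'S'$ be the output along
$yS$, where $x'$ and $y'$ are letters. Then $R'x'\to y'S'$ is a bumping step,
and the two runs end with the same carrier.
\end{lemma}

\begin{proof}
Write $R=uyv$ and $S=uxv$ with $u\le x<y\le v$. Call a letter {\em low} if it
is at most $y$, and {\em high} otherwise. Let $h_1\le h_2\le\cdots$ be the
high letters of $C$. A low letter that unloads a high one takes the least high
letter on board. The word $v$ unloads only high letters, so its output depends
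only on the high letters that it finds on board.

By Lemma \ref{lem:row} we can write $u=u_1u_2$, where in the first run $u_1$
unloads a row $\ell$ of low letters, and the $k\ge0$ letters of $u_2$ unload
high ones. We show that the two runs are
\begin{equation}\label{eq:runs}
\begin{array}{r|c|c|c|c}
\mbox{load}&u_1&u_2\,y&v&x\\ \hline
\mbox{unload}&\ell&h_1h_2\cdots h_{k+1}&v'&x'
\end{array}
\qquad
\begin{array}{c|c|c|c}
y&u_1&u_2\,x&v\\ \hline
h_1&\ell&x'h_2\cdots h_{k+1}&v'
\end{array}
\end{equation}
The left table is immediate, and it defines $v'$. The letter $x'$ is low,
because $y$ is still on board when $x$ arrives. It is the least letter greater
than $x$ on board just after $uy$, since $v$ removes no low letter and adds
none below $y$.

In the second run, $y$ unloads $h_1$ and takes its place. Then $u_1$ still
unloads $\ell$, because its former choices were at most $y$ and the only new
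candidate is $y$. Next comes $u_2x$.
\begin{itemize}
\item If $k=0$, the carrier is now as it was after $uy$ in the first run. So
$x$ unloads $x'$.
\item If $k>0$, let $z$ be the first letter of $u_2$. In the first run $z$
found no letter in the interval $(z,y]$. As $z\le u_2\le x$, this forces
$x'=y$. In the second run $z$ finds in $(z,y]$ just the one copy of $y$, and
unloads it. The other $k$ letters of the row $u_2x$ then find no greater low
letter, and unload $h_2\cdots h_{k+1}$.
\end{itemize}
Finally $v$ finds the same high letters $h_{k+2},h_{k+3},\ldots$ as in the
first run, and unloads $v'$. This proves (\ref{eq:runs}).

By Lemma \ref{lem:row}, both $R'=\ell\,h_1h_2\cdots h_{k+1}v'$ and
$S'=\ell\,x'h_2\cdots h_{k+1}v'$ are rows. Thus $\ell\le x'<h_1=y'$, and
$R'x'\to y'S'$ is a bumping step. The two runs load the same multiset and
unload the same multiset, so they end with the same carrier.
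\end{proof}

\begin{proposition}\label{prop:key}
Let $b'$ be the output of a carrier $C$ run along a word $b$. Then the bumping
procedures for $b$ and $b'$ create the same cells in the same order, and
$\W(\Tab(b'))$ is the output of $C$ run along $\W(\Tab(b))$.
\end{proposition}

\begin{proof}
Run $C$ afresh along each stage (\ref{eq:stage}) of the procedure for $b$, and
cut the output in the same places as the input. We claim that these outputs
are the successive stages of the procedure for $b'$. This is true of the first
stage.

In a step (B), the carrier reaches the factors $R_ix$ and $yS$ in the same
state. By Lemma \ref{lem:step}, applied to that state, it also leaves them in
the same state. So the output changes only in this factor, and it changes by
the bumping step $R_i'x'\to y'S'$. In a step (A), the word does not change,
and $R_i'x'$ is a row by Lemma \ref{lem:row}. So the procedure for $b'$
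appends $x'$, in the same cell.

This proves the claim and the first assertion. The last stage gives the
second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let
$\bw^\ast=\left(\begin{smallmatrix}c_1&\cdots&c_N\\ b_1&\cdots&b_N\end{smallmatrix}\right)$
be the dual bi-word at time $t$. Its columns list the balls in the order of
their turns. The $k$-th ball fills the least vacancy greater than $b_k$ and
creates a vacancy at $b_k$. On the multiset of vacancies, this is exactly the
loading of $b_k$. Hence the output $b'=b'_1\cdots b'_N$ of $C(Q)$ along
$b=b_1\cdots b_N$ lists the destinations of the balls. By Lemma \ref{lem:row},
the destinations of the balls of one color are weakly increasing. So
$\left(\begin{smallmatrix}c_1&\cdots&c_N\\ b'_1&\cdots&b'_N\end{smallmatrix}\right)$
is the dual bi-word at time $t+1$.

By Proposition \ref{prop:sym}, we have $Q=\Tab(b)$ and $Q'=\Tab(b')$, while
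$P$ and $P'$ have the entry $c_k$ in the $k$-th cell created by $b$ and by
$b'$, respectively. Proposition \ref{prop:key} therefore gives statements 1
and 3. Statement 2 follows from them, since $Q'$ has the shape of $Q$, and
$C(Q)$ depends only on $Q$ and the capacities. \qed

\section{Summary based on an example}

\begin{example}
Let $\delta_1=\delta_2=\delta_4=2$, and let all other capacities be $1$. With
$e$ marking a vacancy, one time step is
\[
\begin{array}{r|c|c|c|c|c}
\mbox{box}&1&2&3&4&5\\ \hline
\mbox{time }t&12&13&e&e2&e\\
\mbox{time }t+1&ee&e2&1&13&2
\end{array}
\]
In the order of their turns, the balls have the colors $11223$ and the
positions $b=12142$. The carrier is $\{\ldots,-1,0,3,4,5,6,\ldots\}$, and its
output is $b'=34254$.

The procedure for $b$ contains two bumping steps. Below, the left column shows
the stage before each of them and the final stage, with the rows in
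parentheses. The right column shows the outputs of the carrier, which are the
corresponding stages for $b'$.
\[
\begin{array}{ccc}
(1\,2)\;1\;4\;2&\longmapsto&(3\,4)\;2\;5\;4\\[2pt]
(2)\,(1\,1\,4)\;2&\longmapsto&(3)\,(2\,4\,5)\;4\\[2pt]
(2\,4)\,(1\,1\,2)&\longmapsto&(3\,5)\,(2\,4\,4)
\end{array}
\]
The two steps are the cases $k=1$ and $k=0$ of Lemma \ref{lem:step}. On both
sides, cells are created in the rows $1,1,2,1,2$. Filling them with the colors
gives $P$ and $P'$, and the last line gives $Q$ and $Q'$:
\[
P=P'=\begin{array}{ccc}1&1&2\\2&3\end{array},\qquad
Q=\begin{array}{ccc}1&1&2\\2&4\end{array},\qquad
Q'=\begin{array}{ccc}2&4&4\\3&5\end{array}.
\]
\end{example}

\end{document}
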